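\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Si}{\Sigma}
\newcommand{\bI}{\mathbf I}
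\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\what}{\widehat}
\newcommand{\wtil}{\widetilde}
\newcommand{\p}[1]{\bigskip\noindent\textbf{#1.}}

\title[Mapping class group actions on circle bundles]{Which circle bundles carry an action of the surface mapping class group?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the circle bundle with Euler number $e$ over a closed surface $\Si_g$ of genus $g\ge2$. The surjection $\Homeo^+(X)\to\Mod(\Si_g)$ can split only if $e=(2g-2)n$ for an integer $n$, and it is known to split for $n=\pm1$. We show that it also splits for $n=\pm3$, and that for every other $n$ it fails to split once $g\ge(|n|+10)^2$. For even $n$ it is enough that $g\ge11$. We also show that $\Homeo^+(X)\to\Mod(X)$ never splits when $g\ge4$.
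\end{abstract}

\maketitle

\section{Introduction}

Write $X_{g,e}$ for the oriented circle bundle with Euler number $e$ over the closed oriented surface $\Si_g$, where $g\ge2$. By $\Homeo^+(X_{g,e})$ we mean the homeomorphisms that preserve orientation and fix the center of the fundamental group, and $\Mod(X_{g,e})$ is the group of their isotopy classes. The action on the fundamental group modulo its center gives a surjection
\[\pi_{g,e}:\Homeo^+(X_{g,e})\to\Mod(X_{g,e})\to\Mod(\Si_g).\]

\begin{problem}[\cite{CT,ABCT}]\label{prob}
For which $g$ and $e$ does $\pi_{g,e}$ split?
\end{problem}

Chen--Tshishiku \cite{CT} showed that a splitting can exist only if
\[e=(2g-2)n\quad\text{for some }n\in\Z.\]
For $n=\pm1$ the manifold is the unit tangent bundle, and a splitting is classical; see \cite[\S1]{Souto}. Al Beaini--Chen--Tshishiku \cite{ABCT} ruled out a splitting when $g=4k-1$ and $2p\mid n$ for an odd prime $p$ dividing $k$. These results suggest that the unit tangent bundle might be the only example. There is another one.

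\begin{mainthm}\label{thm:A}
For every $g\ge2$, the surjection $\pi_{g,e}$ splits when $e=\pm3(2g-2)$.
\end{mainthm}

Our main theorem says that no further value of $n$ survives in large genus.

\begin{mainthm}\label{thm:B}
Let $e=(2g-2)n$. Then $\pi_{g,e}$ does not split in any of the following cases.
\begin{enumerate}[(i)]
\item $n$ is even and $g\ge11$.
\item $n$ is divisible by an odd prime $p$, $|n|\neq p$, and $g>(p+1)^2$.
\item $|n|=p$ for a prime $p\ge5$, and $g\ge(p+10)^2$.
\end{enumerate}
\end{mainthm}

\begin{corollary}
If $g\ge(|n|+10)^2$, then $\pi_{g,(2g-2)n}$ splits if and only if $n\in\{\pm1,\pm3\}$.
\end{corollary}

Case (i) alone contains the theorem of \cite{ABCT}, whose hypotheses force $n$ to be even and $g\ge11$. It covers $\Si_g\times S^1$ and the projectivized tangent bundle in every genus $g\ge11$. As explained in \cite[\S1]{ABCT}, it follows that the tautological $X_{g,e}$-bundle over $B\Homeo(\Si_g)$ is not flat in the cases of Theorem \ref{thm:B}.

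The Nielsen realization problem for the whole group $\Mod(X_{g,e})$ can be settled for every Euler number. For the unit tangent bundle in genus at least $4$, this answers a question from \cite[\S1]{ABCT}.

\begin{mainthm}\label{thm:C}
If $g\ge4$, then $\Homeo^+(X_{g,e})\to\Mod(X_{g,e})$ does not split for any $e\in\Z$.
\end{mainthm}

\p{Short proof sketch of Theorem \ref{thm:B}}
A splitting gives an action of $\Mod(\Si_g,*)$ on $S^3$. If a prime $p$ divides $n$, then a suitable element $\alpha$ of order $p$ fixes a circle $c$. We study how the centralizer of $\alpha$ acts on $c$. For $n\ne0$, the Milnor--Wood inequality forces $|n|=p$, and its equality case identifies the action on $c$. A linking argument then shows that many mapping classes which do \emph{not} commute with $\alpha$ must fix points of $c$. If $p=2$, these generate a deck transformation with a fixed point. If $p\ge5$, we use them to move arcs of $c$ and build an $\alpha$-symmetric loop that does not link $c$. Both conclusions are impossible.

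Lifting to $\Mod(\Si_g,*)$ and using a fixed circle are ideas from \cite{ABCT}. That paper builds on Chen--Salter's proof \cite{CS} of Markovic's theorem \cite{Markovic}, and we finish the case $n=0$ with a theorem from \cite{CS}. Souto \cite{Souto} also used centralizers acting on fixed circles. For mapping class group actions on a circle, commuting subgroups were exploited by Parwani \cite{Parwani}, and the Milnor--Wood inequality with its equality case by Mann--Wolff \cite{MW}.

\p{Other questions}
We do not solve Problem \ref{prob} completely in any fixed genus, because the argument needs a periodic mapping class whose order divides $n$. For $g\ge11$, every undecided $n$ is odd and has no prime factor below $\sqrt g-10$. By Mertens' theorem, such integers have density $O(1/\log g)$. Theorem \ref{thm:B} says nothing about $g\le10$.

\begin{question}
Is it true in every genus that $\pi_{g,(2g-2)n}$ splits only for $n\in\{\pm1,\pm3\}$?
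\end{question}

\section{Proof of Theorem \ref{thm:A}}

The classical splitting comes from cyclically ordered triples $(\xi_1,\xi_2,\xi_3)$ of points of $\partial\HH^2$. We forget which point comes first.

Let $\mathcal T$ be the space of three-element subsets of $\partial\HH^2$. The group $\PSL_2(\R)$ acts transitively on $\mathcal T$, and the stabilizers are rotation groups of order $3$. So $\mathcal T/\pi_1(\Si_g)$ is the quotient of the unit tangent bundle by the fiberwise rotation of order $3$. This is the circle bundle with Euler number $3(2-2g)$.

Nielsen's action of $\Mod(\Si_g,*)\cong\Aut^+(\pi_1\Si_g)$ on $\partial\HH^2$ extends the action of $\pi_1(\Si_g)$. It therefore induces an action of $\Mod(\Si_g)$ on $\mathcal T/\pi_1(\Si_g)$, with the tautological outer action on $\pi_1(\Si_g)$. Since $\Homeo^+(S^1)$ is connected, each element acts on $\mathcal T$ by a map isotopic to the identity. Hence it preserves the orientation and the class of the fiber. Reversing the orientation of the fibers changes the sign of $e$. \qed

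\section{Proof of Theorem \ref{thm:B}}

Let $g$ and $n$ be as in the theorem. We may assume $n\ge0$. Put $\Si=\Si_g$, $X=X_{g,e}$ and $\Gamma=\Mod(\Si,*)$, and assume that $\sigma$ is a splitting of $\pi_{g,e}$. In case (i), put $p=2$. Mapping class groups of surfaces with boundary fix the boundary pointwise, and all Dehn twists $T_d$ have the same handedness.

We use three known facts.

\begin{enumerate}[(F1)]
\item Let $H$ act on a circle, preserving orientation. If $H$ preserves a probability measure, then translation number is a homomorphism on the group of lifts to $\R$, so the real Euler class vanishes. Otherwise $H$ has a unique minimal set, which is the whole circle or a Cantor set \cite{Ghys}. In the latter situation, every orientation-preserving group that commutes with $H$ preserves a probability measure. Indeed, after the gaps of the minimal set are collapsed, such a group acts freely modulo its kernel, so its image is abelian by H\"older's theorem.

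\item Let $F$ be a compact oriented surface with nonempty boundary and $\chi(F)<0$. Lift an orientation-preserving action of $\pi_1(F)$ on the circle to $\R$. The sum of the translation numbers of the boundary loops has absolute value at most $|\chi(F)|$. Equality holds if and only if the action is semiconjugate, up to orientation, to the boundary action of a finite-area hyperbolic structure \cite[\S4]{BIW}. This extends the Milnor--Wood inequality and Matsumoto's rigidity theorem.

\item Let $W$ be a compact connected surface of genus at least $2$, possibly with marked points, and let $L<\PMod(W)$ have finite index. Every homomorphism $L\to\R$ vanishes on the powers of boundary twists that lie in $L$. Indeed, $\PMod(W)$ has finite abelianization \cite{Korkmaz}, so the transfer of the homomorphism is zero. On central elements of $\PMod(W)$ lying in $L$, the transfer is multiplication by the index. Compare \cite{Putman}.
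\end{enumerate}

\subsection{Step 1: an action on the 3-sphere}

Let $z$ generate the center of $\pi_1(X)$. Let $\wtil X\cong\R^3$ be the universal cover, and let $\what X=\wtil X/\langle z\rangle\cong\HH^2\times S^1$. Consider the group of all lifts to $\what X$ of homeomorphisms in the image of $\sigma$. Its conjugation action on the deck group identifies it with $\Gamma$; see \cite[\S2.1]{ABCT}. The subgroup $\pi_1(\Si)<\Gamma$ is the deck group, so it acts freely on $\what X$.

Compactify $\what X$ by adding one point for each point of $\partial\HH^2$. This gives
\[S^3=\what X\cup S_\infty,\qquad S_\infty=\partial\HH^2,\]
where $S_\infty$ is an unknot. The action of $\Gamma$ extends to $S^3$ by Nielsen's action on $S_\infty$. To see this, let $\pr:\what X\to\HH^2$ be the projection. Given $f\in\Gamma$, let $F$ be a homeomorphism of $\HH^2$ that induces the automorphism $f$ of $\pi_1(\Si)$. The distance from $\pr(fy)$ to $F(\pr y)$ is a $\pi_1(\Si)$-invariant function of $y$, so it is bounded.

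Suppose a group $H$ acts on a connected manifold $Z$ and fixes a class $\theta\in H^1(Z;\Z)$. The lifts of elements of $H$ to the principal $\Z$-bundle defined by $\theta$ form a central extension. Denote its class by $\eu(\theta)\in H^2(H;\Z)$. This class is additive in $\theta$ and natural under equivariant maps. Generators of $H^1(S_\infty)$ and $H^1(\what X)$ give classes
\[\omega,\ \varepsilon\in H^2(\Gamma;\Z),\]
respectively. Let $\Si^\circ$ be $\Si$ minus an open disk about $*$, and let $t$ be its boundary twist. Up to sign, $\omega$ is the class of the extension $\Mod(\Si^\circ)\to\Gamma$ by $\langle t\rangle$; see \cite[\S5.5]{FM}.

The group $H^2(\Gamma;\Z)$ is freely generated by $\omega$ and the first Chern class $\lambda$ of the Hodge bundle \cite{Harer,AC}. On $\pi_1(\Si)$, the classes $\varepsilon,\omega,\lambda$ evaluate to $\pm e,\pm(2g-2),0$. So for a suitable choice of generators,
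\begin{equation}\label{eq:eps}
\varepsilon=n\omega+\kappa\lambda\quad\text{for some }\kappa\in\Z.
\end{equation}

\subsection{Step 2: a fixed circle}

The following lemma is essentially contained in \cite[\S2.2]{ABCT}.

\begin{lemma}\label{lem:circle}
Let $f$ be an orientation-preserving homeomorphism of $\what X$ of prime order $p$ that acts trivially on $\pi_1(\what X)$. If $f$ has a lift of order $p$ to $\wtil X$, then $\Fix(f)$ is a circle that generates $\pi_1(\what X)$.
\end{lemma}

\begin{proof}
By Smith's theorem \cite{Smith}, applied in the one-point compactification, the lift has a properly embedded line as its fixed set. The lifts of powers of $f$ form a group $\Z\times\Z/p$, so $f$ has only one lift of order $p$. Hence this line is the full preimage of $\Fix(f)$.
\end{proof}

\p{\boldmath Construction of $\alpha$}
Start with a $\Z/p$-cover of the sphere that has $s\ge1$ branch points with monodromy $1$ and $s$ with monodromy $-1$. Take the connected sum of the base with a genus-$h$ surface over which the cover is trivial. The result is a branched cover of a genus-$h$ surface $O$, and its genus is $ph+(s-1)(p-1)$.

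Every integer that is at least $(p-1)(p-2)$ is a nonnegative combination of $p$ and $p-1$. So we can make the genus equal to $g$, with
\begin{itemize}
\item $h\in\{5,6\}$ and $h\equiv g\pmod 2$ in case (i),
\item $h\ge5$ in case (ii),
\item $h\ge23$ in case (iii).
\end{itemize}
Identify the cover with $\Si$ so that $*$ lies over a branch point $\bar*$. Let $\alpha\in\Gamma$ generate the deck group. For $A\subset O$, we write $\wtil A$ for its preimage in $\Si$.

The class $n\omega$ vanishes on $\langle\alpha\rangle$ because $p\mid n$. The restriction of $\lambda$ corresponds to the determinant of $\alpha$ on holomorphic $1$-forms. For $p=2$ this is $(-1)^{g-h}=1$. For odd $p$ it is also $1$, since every nontrivial character has multiplicity $h-1+s$ by the Chevalley--Weil formula. Thus $\varepsilon$ vanishes on $\langle\alpha\rangle$, and Lemma \ref{lem:circle} gives a circle
\[c=\Fix(\alpha)\cap\what X.\]
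The centralizer of $\alpha$ acts on $c$, preserving orientation, with Euler class $\varepsilon$.

\begin{proposition}\label{prop:kappa}
In \eqref{eq:eps} we have $\kappa=0$.
\end{proposition}

\begin{proof}
Choose disjoint one-holed subsurfaces $W,W'\subset O$ of genus $3$ and $2$. We require that $W$ contain no branch point and that $W'$ contain exactly one, $q\neq\bar*$. Finite-index subgroups $L<\Mod(W)$ and $L'<\Mod(W',q)$ lift to groups supported on $\wtil W$ and $\wtil{W'}$. These commute with each other and with $\alpha$. They are the identity near $*$, so $\omega$ vanishes on both.

We claim that $\lambda$ is nonzero in the real cohomology of both groups. A map from a closed surface group to either group gives an $O$-bundle $E$, with a union of sections $D$, and a $\Si$-bundle $E'$ that covers $E$ branched along $D$. The class $4\lambda$ evaluates to $\pm\sign(E')$, and Hirzebruch's formula \cite{Hirz} gives
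\[\sign(E')=p\,\sign(E)-\frac{p^2-1}{3p}\,D\cdot D.\]

For $L$ we have $D\cdot D=0$. The signature class is nonzero in genus $3$ by Meyer \cite{Meyer}. It stays nonzero on $\Mod(W)$ by the Gysin sequence, and on $L$ by transfer.

For $L'$ we have $\sign(E)=0$, since signatures vanish in genus $2$ \cite{Meyer}. Here $D\cdot D$ is the Euler class at $q$. It is nonzero in real cohomology by (F3), applied to the twist about $q$. This proves the claim.

If $\kappa\neq0$, then $L$ and $L'$ are commuting groups acting on $c$, both with nonzero real Euler class. This contradicts (F1).
\end{proof}

Since $\varepsilon=n\omega$, Lemma \ref{lem:circle} now applies to $\alpha$ whatever the parity of $h$. Steps 3 and 4 use only that $h\ge5$.

\p{\boldmath The case $n=0$}
Here $\varepsilon=0$, so the action of $\Gamma$ lifts to $\wtil X\cong\R^3$. Chen--Salter \cite[\S5]{CS} proved that for $g\ge4$, every action of $\Gamma$ on $\R^3$ preserves a properly embedded line. Then $\pi_1(\Si)$ acts freely and properly on a line, which is impossible. From now on $n\geq2$.

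\subsection{Step 3: dynamics on the fixed circle}

Put $m=n/p$. Because $\varepsilon=n\omega$, the group $\Mod(\Si^\circ)$ acts on $\wtil X$, with $t$ acting as $z^n$ for a suitable choice of $z$.

Let $O^\circ$ be $O$ minus an open disk about $\bar*$, with the other branch points marked. Let $\bar t\in\PMod(O^\circ)$ be the boundary twist. A finite-index subgroup of $\PMod(O^\circ)$ lifts to $\Si^\circ$, and we choose the lifts that fix the boundary pointwise. They commute with $\alpha$, so they act on the line in $\wtil X$ that covers $c$. Let $\tau$ be the translation number of this action. Extend it to $\PMod(O^\circ)$ by $\tau(f)=\tau(f^N)/N$. It is additive on commuting elements.

The lift of $\bar t$ is a $p$th root of $t$ whose image in $\Gamma$ is a power of $\alpha$. So $\bar t$ acts trivially on $c$, and $\tau(\bar t)=m$.

Call a one-holed subsurface $P\subset O$ \emph{admissible} if its genus is between $2$ and $h-2$ and $\bar*$ is the only branch point in it. Let $P^\circ=P\cap O^\circ$. Let $H_P<\Mod(P^\circ)$ be the finite-index subgroup of classes whose lift is the identity outside $\wtil P$. Applying (F3) to $\bar t$ gives two consequences:
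\begin{itemize}
\item the pullback of $\omega$ to the image of $H_P$ in $\Gamma$ has infinite order;
\item $H_P$ preserves no probability measure on $c$, since $\tau(\bar t)\ne0$.
\end{itemize}
Let $\Lambda_P\subset c$ be the unique minimal set of $H_P$. Fix a finite-area hyperbolic structure on the interior of $P$, and let $S_P$ be its circle at infinity. The group $H_P$ acts on $S_P$ through Nielsen's action of $\Mod(P,\bar*)$.

\begin{proposition}\label{prop:MW}
We have $n=p$. For each admissible $P$ there is a continuous, monotone, $H_P$-equivariant surjection $\psi_P:c\to S_P$. It collapses precisely the gaps of $\Lambda_P$.
\end{proposition}

\begin{proof}
First let $d\subset O^\circ$ be a separating curve with genus at least $2$ on each side. We claim that $\tau(T_d)=0$. Let $W$ be the side away from $\bar*$, and choose an admissible $P'$ on the other side. The liftable subgroup of $\PMod(W)$ commutes with $H_{P'}$. By (F1) it preserves a measure on $c$, so $\tau$ is a homomorphism on it. The claim follows from (F3).

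The action of $H_P$ on $c$ factors through its image in $\Mod(P,\bar*)$. Let $\Pi$ be the intersection of this image with the point-pushing group $\pi_1(P,\bar*)$. Then $\Pi=\pi_1(F)$ for a finite cover $F$ of $P$. As $\Pi$ is free, we can lift it to $H_P\langle\bar t\rangle<\Mod(P^\circ)$.

Each boundary loop of $F$ is a power of a point-push parallel to $\partial P$. Its lift therefore has the form
\[(T_dT_{d'}^{-1})^a\,\bar t^{\,j},\]
where $d=\partial P$, and $d'$ is a curve that bounds, together with $d$, an annulus containing $\bar*$. Both curves have genus at least $2$ on each side in $O$. So $\tau$ takes the value $mj$ on this element.

Compare this with Nielsen's action of $\Mod(P^\circ)$ on the universal cover of $S_P$. There $\bar t$ is the unit translation and $T_d,T_{d'}$ have fixed points, so the same element has translation number $j$. The action of $\Pi$ on $S_P$ is Fuchsian, so the numbers $j$ add up to $\pm\chi(F)$. Hence the boundary sum for the action on $c$ is $\pm m\chi(F)$. By (F2), $m=1$, and the two actions of $\Pi$ are semiconjugate.

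The action on $S_P$ is minimal. So the semiconjugacy is a continuous monotone map $\psi_P$ that collapses exactly the gaps of the minimal set of $\Pi$. It is unique, because no nontrivial homeomorphism of $S_P$ commutes with $\Pi$. Since $H_P$ normalizes $\Pi$, this minimal set is $\Lambda_P$, and $\psi_P$ is $H_P$-equivariant.
\end{proof}

This proves case (ii), and case (i) for $n\ne2$. It remains to treat $n=p$, where $p=2$ or $p\ge5$.

\p{Arcs of attraction}
Let $Q$ be admissible. Let $d\subset Q\setminus\{\bar*\}$ be a simple closed curve with trivial monodromy that is essential and nonperipheral in $Q$. A \emph{tether} is an embedded arc from $\bar*$ to $d$ that meets $d$ only at its endpoint. A tether selects a lift of $d$ to the universal cover of $Q$. This lift cuts off an open interval $J\subset S_Q$ on the side away from the base point. Put
\[V=\psi_Q^{-1}(J).\]

Let $T\in H_Q$ be a product of twists about disjoint curves, one of which is $d$, while the others miss the tether. On $S_Q$, the map $T$ preserves $J$. It moves every point of $J$ strictly in one direction, which depends only on the handedness of the twists. Hence:

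\begin{enumerate}[(V1)]
\item The arc $V$ is a component of $c\setminus\Fix(T)$. The iterates $T^N$ converge, uniformly on compact subsets of $V$, to an endpoint of $V$ that is independent of $T$.
\end{enumerate}

Next let $E\subset Q$ be a one-holed surface of genus $2$ that misses $\bar*$. Suppose either that $\partial E=d$, or that $E$ misses $d$ and the tether extends to an arc that crosses $d$ once and ends on $\partial E$. Let $P$ be a regular neighborhood of the union of $E$ and the tether or its extension. The limit set of $\pi_1(P)$ in $S_Q$ lies in $\overline J$. Its preimage under $\psi_Q$ is closed and $H_P$-invariant, so it contains $\Lambda_P$. Also, $\psi_Q$ is at most two-to-one on $\Lambda_Q\supset\Lambda_P$. Hence:

\begin{enumerate}[(V2)]
\item The arc $V$ contains all but finitely many points of $\Lambda_P$.
\end{enumerate}

\subsection{Step 4: linking forces fixed points}

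By Alexander duality, $H^1(S^3\setminus c;\Z)$ is infinite cyclic, generated by the linking number $\theta$ with $c$. This holds even if $c$ is wild. Since $c$ generates $\pi_1(\what X)$, the class $\theta$ restricts to a generator on $S_\infty$. So the centralizer of $\alpha$ fixes $\theta$, and $\eu(\theta)=\pm\omega$.

\begin{proposition}\label{prop:fix}
Let $P$ be admissible, and let $f\in\Gamma$ be supported outside $\wtil P$. Then $f$ fixes $\Lambda_P$ pointwise.
\end{proposition}

\begin{proof}
The element $f$ commutes with $H_P$. So the circle $f(c)$ is $H_P$-invariant, with Euler class $n\omega$. Suppose it misses $c$. Then $\theta$ restricts to some multiple $j$ of the generator on $f(c)$. This gives $\pm\omega=jn\omega$ on the image of $H_P$ in $\Gamma$. That is impossible, because $n\ge2$ and $\omega$ has infinite order there.

Thus $c\cap f(c)$ is a nonempty closed $H_P$-invariant set, and it contains a minimal set. The only minimal set in $c$ is $\Lambda_P$, and the only one in $f(c)$ is $f(\Lambda_P)$. Hence $f(\Lambda_P)=\Lambda_P$.

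Write $\psi$ for the restriction of $\psi_P$ to $\Lambda_P$. Take $u\in H_P$ acting on $S_P$ as a hyperbolic element. Take $y\in\Lambda_P$ such that neither $\psi(y)$ nor $\psi(fy)$ is its repelling point. At any accumulation point of the sequence $u^Ny$, the maps $\psi$ and $\psi f$ agree. By minimality, $\psi=\psi f$ on all of $\Lambda_P$. Some fiber of $\psi$ is a single point, and $f$ fixes that point. By minimality again, $f$ fixes $\Lambda_P$ pointwise.
\end{proof}

\subsection{Step 5: the case \texorpdfstring{$n=2$}{n=2}}

We now take $h=5$, so that there are $2g-18\ge4$ branch points. Let $D\subset O$ be a disk containing $\bar*$ and exactly one other branch point $q$. Then $\wtil D$ is a nonseparating annulus. Let $\delta\ni*$ be its core, and let $\delta_1,\delta_2$ be its boundary curves. The twist $T_{\partial D}$ lifts to
\[u=T_{\delta_1}T_{\delta_2}\in\Gamma,\]
which preserves $c$. On the other hand, $T_{\delta_1}T_{\delta_2}^{-1}$ is a nontrivial element of $\pi_1(\Si)$.

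Outside $D$, choose three disjoint one-holed tori $E_i$ without branch points, indexed by $i$ modulo $3$. Join them to $\partial D$ by disjoint arcs, in cyclic order. Extend these arcs inside $D$ to arcs $a_i$ from $\bar*$ to $E_i$, for all $i\in\Z$, so that:
\begin{itemize}
\item any three consecutive arcs meet only at $\bar*$;
\item the sector of $D$ from $a_i$ to $a_{i+1}$ does not contain $q$;
\item $a_{i+3}=T_{\partial D}^{\pm1}(a_i)$.
\end{itemize}
To find them, slit $D$ along an arc from $\bar*$ to $q$. In the universal cover of the resulting annulus, join one lift of $\bar*$ to all the lifts of the three points on $\partial D$.

Let $P_i$ be a regular neighborhood of $a_i\cup E_i\cup a_{i+1}\cup E_{i+1}$. Let $Q_i$ be a regular neighborhood of $P_{i-1}\cup P_i$. These are admissible, of genus $2$ and $3$. Let $d_i\subset P_i$ be the curve that encloses $E_i$ and $E_{i+1}$ and separates them from $\bar*$. It can be isotoped off $D$, so $T_{d_i}$ commutes with $u$, and its isotopy class depends only on $i$ modulo $3$.

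By (V1) and (V2), one component $V_i$ of $c\setminus\Fix(T_{d_i})$ contains all but finitely many points of $\Lambda_{P_i}$. This description shows that $u(V_i)=V_{i\pm3}$. Moreover $V_{i-1}\cap V_i\ne\emptyset$. Indeed, these arcs are the preimages of two intervals in $S_{Q_i}$, and the closures of both intervals contain the limit set of $\pi_1(a_i\cup E_i)$, which is infinite. Thus
\[\Omega=\bigcup_{i\in\Z}V_i\]
is a connected, open, $u$-invariant subset of $c$.

\p{\boldmath Case 1: $u$ has a periodic point in $\Omega$}
Say $u^j$ fixes a point of $V_i$, where $j\ge1$. Let $x$ be the attracting endpoint of $V_i$ for $T_{d_i}$. Since $u$ commutes with $T_{d_i}$, the element $u^j$ fixes $x$. Every $f$ supported outside $\wtil P_i$ also commutes with $T_{d_i}$, and it fixes a point of $V_i$ by Proposition \ref{prop:fix}. So every such $f$ fixes $x$.

The complement $R$ of $\wtil P_i$ is a one-holed surface of genus $g-4$, and $\delta\cap R$ is a nonseparating arc in $R$. The band sum of this arc with a nonseparating curve in $R\setminus\delta$ is another nonseparating arc. Choose $f\in\Mod(R)$ that takes the first arc to the second. In the unmarked surface $\Si$, the curves $\delta$ and $f(\delta)$ are disjoint up to isotopy, and they are not isotopic.

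Both $u^j$ and $fu^jf^{-1}$ fix $x$. Their images in $\Mod(\Si)$ are $T_\delta^{2j}$ and $T_{f(\delta)}^{2j}$, which commute. So their commutator is a deck transformation with a fixed point, and it is trivial.

Commuting positive multitwists have disjoint multicurves. Thus $\delta_1\cup\delta_2$ and $f(\delta_1\cup\delta_2)$ can be made disjoint in $\Si\setminus\{*\}$. Each of them bounds a pair of pants having $*$ as a puncture, so they coincide. Then $f(\delta)$ is isotopic to $\delta$, a contradiction.

\p{\boldmath Case 2: $u$ has no periodic point in $\Omega$}
If $\Omega=c$, then $u$ has a unique minimal set. That set lies in each of the nonempty closed $u$-invariant sets $\Fix(T_{d_i})\cap c$. It therefore misses $\Omega$, which is absurd.

So $\Omega$ is an open arc, and $u^Ny$ converges to the same endpoint $x$ for all $y\in\Omega$. An element supported outside $\wtil D\cup\wtil P_i$ commutes with $u$. It fixes a point of $\Omega$ by Proposition \ref{prop:fix}, so it fixes $x$.

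We claim that these elements, for varying $i$, generate $\Mod(W)$, where $W$ is the complement of $\wtil D$. We use the stabilization lemma \cite[Lem.\ 4.2]{CS}. It says that if $S$ has genus at least $2$ and a curve $b$ meets $S$ in one nonseparating arc, then $\Mod(S)$ and $T_b$ generate the mapping class group of a regular neighborhood of $S\cup b$.

Let $W_0$ be the complement of a regular neighborhood of $\wtil D\cup\wtil Q_0$. It is connected and has genus at least $2$. Up to isotopy, $W$ is the boundary sum of $W_0$ with the six tori that lie over $E_0,E_1,E_2$. Each torus is added by two stabilizations, along curves contained in the boundary sum of $W_0$ with that torus alone. For a torus over $E_{i-1}$, this boundary sum misses $\wtil D\cup\wtil P_i$. The claim follows.

In particular, the deck transformation $T_{\delta_1}T_{\delta_2}^{-1}$ fixes $x$. This contradiction completes case (i).

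\subsection{Step 6: the case \texorpdfstring{$n=p\ge5$}{n=p>=5}}

Put $U=S^3\setminus c$. We will contradict the following lemma.

\begin{lemma}\label{lem:link}
If $\eta$ is a path in $U$ from a point to its image under $\alpha$, then the cycle $\sum_{i\in\Z/p}\alpha^i\eta$ is nonzero in $H_1(U)$.
\end{lemma}

\begin{proof}
Let $\eta'$ be another such path, and let $\xi$ be a path in $U$ from the start of $\eta'$ to the start of $\eta$. Then $\zeta=\xi+\eta-\alpha\xi-\eta'$ is a cycle, and
\[\theta\Big(\sum\alpha^i\eta\Big)-\theta\Big(\sum\alpha^i\eta'\Big)=p\,\theta(\zeta).\]
Take $\eta'$ inside $S_\infty$, where $\alpha$ is conjugate to a rotation of order $p$. Then $\theta(\sum\alpha^i\eta')$ is prime to $p$.
\end{proof}

\p{Points indexed by legs}
Recall that $h\ge23$. Choose a one-holed subsurface $B\subset O$ of genus $21$ that has no branch points and over which the cover is trivial. Join $\bar*$ to a point $o\in\partial B$ by an arc outside $B$. A regular neighborhood $Q$ of the union is admissible.

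Put $G=\Mod(B)$. The $p$ lifts of $B$ give a homomorphism $G^p\to\Gamma$, and $\alpha$ permutes the factors cyclically. Write $\Delta f$ for the diagonal image of $f\in G$. It comes from $H_Q$.

A \emph{leg} $\ell$ is the isotopy class of a nonseparating curve $d_\ell\subset B$ together with a tether from $o$. The group $G$ acts transitively on legs. By (V1), a leg determines an arc $V(\ell)\subset c$ and its attracting endpoint $x(\ell)$. We have $x(f\ell)=\Delta f\cdot x(\ell)$.

\begin{lemma}\label{lem:stab}
The subgroup $\Stab_G(\ell)^p<G^p$ fixes $x(\ell)$.
\end{lemma}

\begin{proof}
The stabilizer is generated by twists about curves $b$ that are nonseparating in the surface obtained by cutting $B$ along $\ell$. Given $b$, extend the tether across $d_\ell$ to a one-holed surface of genus $2$, keeping both away from $b$. Let $P$ be the resulting admissible surface, as in (V2). The twist about any single lift of $b$ fixes a point of $\Lambda_P\cap V(\ell)$, by Proposition \ref{prop:fix}. It commutes with $\Delta T_{d_\ell}$, so it fixes $x(\ell)$.
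\end{proof}

We can therefore define a point $x(\bl)\in\what X$ for every $p$-tuple $\bl$ of legs, by
\[x(f_0\ell,\dots,f_{p-1}\ell)=(f_0,\dots,f_{p-1})\cdot x(\ell).\]
This assignment is $G^p$-equivariant, and $\alpha$ acts by shifting the entries cyclically.

Call legs \emph{independent} if they meet only at $o$ and the union of their curves is nonseparating. The group $G$ acts transitively on unordered pairs of independent legs. Independent legs satisfy $x(\ell)\ne x(\ell')$, since lifts of distinct closed geodesics have no common endpoint in $S_Q$.

\begin{lemma}\label{lem:off}
Suppose any two entries of $\bl$ are equal or independent, and the entries are not all equal. Then $x(\bl)\in U$.
\end{lemma}

\begin{proof}
Otherwise $x(\bl)=x(\bl')$, where $\bl'$ is the cyclic shift of $\bl$. Choose $i$ such that $\ell_i$ and $\ell_i'$ are independent. By change of coordinates, some $f\in G$ fixes $\ell'_i$ and takes $\ell_i$ to a leg independent of $\ell_i$. Apply $f$ in the $i$th factor of $G^p$. It fixes $x(\bl')=x(\bl)$, so $x(\bl)$ is unchanged when $\ell_i$ is replaced by $f\ell_i$.

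By equivariance and transitivity, $x$ is then unchanged whenever one entry of any tuple is replaced by an independent leg. Making $p$ replacements gives $x(\ell)=x(\ell')$ for independent legs $\ell,\ell'$, which is false.
\end{proof}

\p{A system of legs}
For $a=1,\dots,4$, let $Z_a=\{2a-1,2a\}$. Write $Z_{12}=Z_1\cup Z_2$, and so on. We use $21$ \emph{labels}, of three types:
\begin{center}
\begin{tabular}{ll}
type 1 (points): & $\{1\},\dots,\{8\}$;\\
type 2 (small): & $Z_1,\ Z_2,\ Z_3,\ Z_4,\ Z_{12},\ Z_{23},\ Z_{34}$;\\
type 3 (large): & $Z_1,\ Z_{234},\ Z_{12},\ Z_{34},\ Z_{123},\ Z_4$.
\end{tabular}
\end{center}
Labels of different types count as different, even when they are equal as sets.

For a label $I$ of type $j$, draw the semicircle in the upper half-plane from $\min I-j/10$ to $\max I+j/10$. Perturb slightly so that all endpoints are distinct. Take a large disk containing the picture, with top point $o$. For each semicircle, remove small disks about its two endpoints and glue the two new boundary circles together. We identify the resulting surface with $B$.

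Each semicircle closes up to a curve $d_I$. These $21$ curves are linearly independent in $H_1(B)$. A tether from $o$ in the upper half-plane makes $d_I$ into a leg $\ell_I$. Disjoint labels give independent legs. If $I\subset I'$ and $I$ has lower type, then $d_I$ and $d_{I'}$ are disjoint, and the tether of $\ell_I$ crosses $d_{I'}$ once. In that case the interval of $\ell_I$ in $S_Q$ has closure inside the interval of $\ell_{I'}$. Therefore
\begin{equation}\label{eq:nest}
V(\ell_I)\cup\{x(\ell_I)\}\subset V(\ell_{I'}).
\end{equation}

\p{Boxes}
A \emph{box} is a nonconstant $p$-tuple $\bI=(I_i)$ of labels, all small or all large, any two of which are equal or disjoint. Put $x(\bI)=x(\ell_{I_0},\dots,\ell_{I_{p-1}})$. This point lies in $U$ by Lemma \ref{lem:off}. Let
\[T_{\bI}=\Delta\Big(\prod_I T_{d_I}\Big),\]
where the product runs over the distinct labels in $\bI$. This element preserves $c$.

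Call a path $\gamma$ in $S^3$ \emph{$\bI$-contracted} if $T_{\bI}^N\gamma$ converges uniformly to $x(\bI)$. A large iterate of such a path lies in a small ball in $U$. Hence $\bI$-contracted paths lie in $U$, and two of them with the same endpoints are homotopic in $U$.

A \emph{vertex} of $\bI$ is a tuple $v$ of odd integers with $v_i\in I_i$. Put $x(v)=x(\ell_{\{v_0\}},\dots,\ell_{\{v_{p-1}\}})$.

\begin{lemma}\label{lem:paths}
For any two vertices $v,v'$ of a box $\bI$, there is an $\bI$-contracted path from $x(v)$ to $x(v')$. If $\bI$ is small and $\bI'$ is a large box with $I_i\subset I'_i$ for all $i$, then the path can be chosen to be $\bI'$-contracted as well.
\end{lemma}

\begin{proof}
We prove the second statement. For the first, omit $\bI'$ throughout. Let $w_i=\max I_i$, which is even, so that $v_i<w_i$. Define $x(w)$ in the same way as $x(v)$. It is enough to join $x(v)$ to $x(w)$.

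For each $i$, let $Y_i\subset B$ be the union of the following:
\begin{itemize}
\item the curves of all labels that occur in $\bI$ or $\bI'$;
\item the curves $d_{\{v_i\}}$ and $d_{\{w_i\}}$;
\item a tree in the upper half-plane that starts at $o$, crosses $d_{I_i'}$ and then $d_{I_i}$, and forks to end on $d_{\{v_i\}}$ on the left and $d_{\{w_i\}}$ on the right.
\end{itemize}
These curves are pairwise disjoint, and the tree can be drawn to miss all but the four named ones. The complement of $Y_i$ is connected, because the curves are independent in homology.

By change of coordinates, there is $f_i\in G$ that takes $Y_0$ to $Y_i$ and matches the trees. We can also require that it permute the curves of $\bI$ among themselves, and likewise those of $\bI'$. Then $f=(f_0,\dots,f_{p-1})$ commutes with $T_{\bI}$ and $T_{\bI'}$, and
\begin{gather*}
f\,x(\ell_{\{v_0\}})=x(v),\qquad f\,x(\ell_{\{w_0\}})=x(w),\\
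f\,x(\ell_{I_0})=x(\bI),\qquad f\,x(\ell_{I'_0})=x(\bI').
\end{gather*}

By \eqref{eq:nest}, there is an arc $\gamma\subset V(\ell_{I_0})\subset V(\ell_{I'_0})$ from $x(\ell_{\{v_0\}})$ to $x(\ell_{\{w_0\}})$. By (V1), $T_{\bI}^N\gamma$ converges to $x(\ell_{I_0})$, and $T_{\bI'}^N\gamma$ converges to $x(\ell_{I'_0})$. So $f(\gamma)$ is the required path.
\end{proof}

Let $[v,v']_{\bI}$ be the class of an $\bI$-contracted path from $x(v)$ to $x(v')$, in the group of $1$-chains of $U$ modulo boundaries. These classes are well defined and $\alpha$-equivariant, and they add under concatenation. By Lemma \ref{lem:paths}, two large boxes give the same classes on their common vertices whenever their entrywise intersection is a small box.

\p{Conclusion}
For $a,b\in\Z/p$ and a nonempty proper subset $S\subset\Z/p$, define three large boxes:
\begin{itemize}
\item $\bR_a$ has $Z_4$ in position $a$, and $Z_{123}$ elsewhere;
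\item $\bL_b$ has $Z_1$ in position $b$, and $Z_{234}$ elsewhere;
\item $\bM_S$ has $Z_{34}$ in the positions of $S$, and $Z_{12}$ elsewhere.
\end{itemize}
Suppose $a\in S$ and $b\notin S$. The entries of $\bR_a\cap\bL_b$, of $\bR_a\cap\bM_S$ and of $\bL_b\cap\bM_S$ lie in
\[\{Z_1,Z_{23},Z_4\},\qquad\{Z_{12},Z_3,Z_4\},\qquad\{Z_1,Z_2,Z_{34}\},\]
respectively. So all three intersections are small boxes. The three boxes also have a common vertex: put $7$ in position $a$, $1$ in position $b$, $5$ in the rest of $S$, and $3$ elsewhere.

Choose vertices $r_a$ of $\bR_a$ and $l_b$ of $\bL_b$, equivariantly under the cyclic shift. For $a\ne b$, set
\[\gamma_{ab}=[r_a,v]_{\bR_a}+[v,l_b]_{\bL_b}.\]
This does not depend on the choice of the vertex $v$ of $\bR_a\cap\bL_b$.

Fix $S$ and a vertex $v_S$ of $\bM_S$. For $a\in S$ and $b\notin S$, set
\[\mu_a=[r_a,v]_{\bR_a}+[v,v_S]_{\bM_S},\qquad \nu_b=[v_S,v']_{\bM_S}+[v',l_b]_{\bL_b}.\]
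These do not depend on the vertices $v$ of $\bR_a\cap\bM_S$ and $v'$ of $\bL_b\cap\bM_S$. Taking $v=v'$ in all three boxes gives $\gamma_{ab}=\mu_a+\nu_b$. With $S=\{a,a'\}$, it follows that
\[\eta_{aa'}=\gamma_{ab}-\gamma_{a'b}\]
is independent of $b\notin\{a,a'\}$. This class is represented by a path from $x(r_a)$ to $x(r_{a'})$, and $\alpha\eta_{aa'}=\eta_{a+1,a'+1}$.

Since $p>3$, for any $a,a',a''$ we can choose $b$ different from all three. This is the step that fails for $p=3$. It gives $\eta_{aa'}+\eta_{a'a''}=\eta_{aa''}$. Therefore
\[\sum_{i\in\Z/p}\alpha^i\eta_{01}=\eta_{01}+\eta_{12}+\dots+\eta_{p-1,0}=0,\]
contradicting Lemma \ref{lem:link}. This proves case (iii), and with it Theorem \ref{thm:B}. \qed

\section{Proof of Theorem \ref{thm:C}}

Now $e$ is arbitrary. Suppose $\sigma:\Mod(X)\to\Homeo^+(X)$ is a splitting. The lifts to $\what X$ of the homeomorphisms in its image act faithfully on $\pi_1(X)$. So they commute whenever the automorphisms they induce commute.

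\p{Two fixed circles}
Let $\Si\to T^2$ be a double cover with deck involution $\alpha$. Its fixed points $q_i$ number $2g-2\ge6$. Choose integers $m_i$ with sum $e$, at least two of them even and at least two odd. Realize $X$ as the circle bundle of the divisor $\sum m_iq_i$, trivialized outside small disks about the $q_i$. Then $\alpha\times\mathrm{id}$ extends to an involution $a$ of $X$, which rotates the fiber over $q_i$ by $m_i\pi$.

Choose a lift of each $q_i$ to $\HH^2$. Let $\tilde a_i$ be a lift of $a$ to $\wtil X$ that preserves the line over this point. We can arrange that $\tilde a_i^2=z^{m_i}$.

Let $A=\sigma([a])$. Lifting an isotopy from $a$ to $A$ gives lifts $\wtil A_i$ of $A$. The deck transformation $\wtil A_i^2\tilde a_i^{-2}$ commutes with all deck transformations, so it is a power $z^j$. The exponent $j$ does not depend on $i$, because $\wtil A_i\wtil A_1^{-1}=\tilde a_i\tilde a_1^{-1}$, and $\wtil A_1$ and $\tilde a_1$ induce the same automorphism of $\pi_1(X)$.

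After renumbering, $m_i+j$ is even for $i=1,2$. For these indices, the involution $\what A_i$ of $\what X$ induced by $\wtil A_i$ has a lift of order $2$. By Lemma \ref{lem:circle}, it fixes a circle $c_i$ that generates $\pi_1(\what X)$.

\p{Commuting elements}
Push the image of $q_1$ around an essential simple loop $\beta$ in $T^2$ that avoids the other branch points. A power of this push lifts to a homeomorphism of $\Si$ that commutes with $\alpha$ and is the identity near every $q_i$. Extend it to a homeomorphism $b$ of $X$ using the trivialization. Then $b$ commutes with $a$.

Let $\phi$ rotate the fibers of $X$ according to a map $\Si\to T^2\to S^1$, where $T^2\to S^1$ has nonzero degree on $\beta$. The class $[\phi]\in H^1(\Si;\Z)$ is invariant under $a$ and $b$.

For $i=1,2$, take the lift of $b$ to $\what X$ that preserves the fiber over the chosen lift of $q_i$. Also take the lift of $\phi$ that covers the identity of $\HH^2$. Lifting isotopies gives corresponding lifts $\what B_i$ of $\sigma([b])$ and $\what\Phi$ of $\sigma([\phi])$. The map $\what\Phi$ induces the automorphism $\gamma\mapsto\gamma z^{[\phi](\gamma)}$ of $\pi_1(X)$. For each $i$, the automorphisms induced by $\what A_i,\what B_i,\what\Phi$ commute, so the three homeomorphisms commute.

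Hence $\what B_i$ and $\what\Phi$ restrict to commuting orientation-preserving homeomorphisms of $c_i$. Commuting circle homeomorphisms have commuting lifts. So any lifts $\wtil B_i,\wtil\Phi$ to $\wtil X$ commute, for both $i=1$ and $i=2$.

It follows that $\wtil\Phi$ commutes with the deck transformation $\gamma=\wtil B_1\wtil B_2^{-1}$, which means $[\phi](\gamma)=0$. But up to sign, the image of $\gamma$ in $H_1(\Si)$ is $b(\rho)-\rho$, where $\rho$ is a path from $q_2$ to $q_1$. This class projects to a nonzero multiple of $\beta$ in $H_1(T^2)$. So $[\phi](\gamma)\ne0$, a contradiction. \qed

\end{document}
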